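\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage[margin=2.54cm]{geometry}
\usepackage{microtype}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\dmin}{\delta^0}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Degree conditions for arc-disjoint Hamilton cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Nash-Williams conjectured that, with finitely many exceptions, every $n$-vertex digraph $D$ with minimum semi-degree $\dmin(D)\ge n/2$ has two arc-disjoint Hamilton cycles. We prove that for all sufficiently large $n$ it has $\lfloor(n+2)/4\rfloor$ of them, which is best possible for even $n$. More generally, for all sufficiently large $n$ and every $\delta\ge n/2$, we determine the exact number of arc-disjoint Hamilton cycles guaranteed by $\dmin(D)\ge\delta$. We also obtain an asymptotically optimal packing in each individual digraph: if $\dmin(D)\ge n/2$ and $D$ has an $r$-regular spanning subdigraph, then $D$ has $(1-o(1))r$ arc-disjoint Hamilton cycles.
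\end{abstract}

\section{Introduction}\label{sec1}

We follow \cite{BG} for standard terminology. Digraphs are finite and have no parallel arcs, but they may contain two opposite arcs. They have no loops unless we say otherwise. Paths and cycles are directed. The \textbf{minimum semi-degree} $\dmin(D)$ is the least indegree or outdegree in $D$. An \textbf{$r$-factor} is a spanning subdigraph in which all indegrees and outdegrees equal $r$. We write $\reg(D)$ for the largest $r$ such that $D$ has an $r$-factor, and $h(D)$ for the largest number of pairwise arc-disjoint Hamilton cycles in $D$. Clearly $h(D)\le\reg(D)$.

For undirected graphs, Dirac's condition forces many Hamilton cycles. Nash-Williams~\cite{NW71} proved that an $n$-vertex graph of minimum degree at least $n/2$ has $\lfloor5n/224\rfloor$ edge-disjoint Hamilton cycles, and he raised the problem of finding the optimal number. For minimum degree at least $(1/2+\eps)n$, this was solved asymptotically by Christofides, K\"uhn and Osthus~\cite{CKO} and exactly by K\"uhn, Lapinskas and Osthus~\cite{KLO}. The range near $n/2$ was completed, for large $n$, by Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT}.

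The directed counterpart of Dirac's theorem is due to Ghouila-Houri~\cite{GH}: every $n$-vertex digraph with $\dmin(D)\ge n/2$ is hamiltonian. Nash-Williams conjectured that there is a second cycle. We state his conjecture in the form that disregards small exceptions.

\begin{conjecture}[Nash-Williams, see \cite{BT,NW69}]\label{conj}
With finitely many exceptions, every $n$-vertex digraph $D$ with $\dmin(D)\ge n/2$ contains two arc-disjoint Hamilton cycles.
\end{conjecture}

We prove Conjecture~\ref{conj} and determine the optimal number of cycles for every value of the minimum semi-degree. For integers $n/2\le\delta\le n-1$, put
\[
\varphi(n,\delta)=\min\left\{\left\lfloor\frac{u(\delta-n+u)}{2u-n}\right\rfloor: u\in\mathbb Z,\ \frac n2<u\le n\right\}.
\]

\begin{theorem}\label{thm1}
There exists $n_0$ such that, whenever $n\ge n_0$ and $n/2\le\delta\le n-1$, every $n$-vertex digraph $D$ with $\dmin(D)\ge\delta$ contains $\varphi(n,\delta)$ arc-disjoint Hamilton cycles.
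\end{theorem}

No larger number is guaranteed, even for arc-disjoint $1$-factors. Up to an additive constant, the next statement corresponds to a theorem of Csaba~\cite{Csaba} on bipartite graphs.

\begin{proposition}\label{prop}
Let $n/2\le\delta\le n-1$. The minimum of $\reg(D)$ over all $n$-vertex digraphs with $\dmin(D)\ge\delta$ is $\varphi(n,\delta)$. It differs from $\bigl(\delta+\sqrt{n(2\delta-n)}\bigr)/2$ by at most one.
\end{proposition}

At the threshold itself, Theorem~\ref{thm1} takes the following form.

\begin{corollary}\label{cor}
For all sufficiently large $n$, every $n$-vertex digraph $D$ with $\dmin(D)\ge n/2$ contains $\lfloor(n+2)/4\rfloor$ arc-disjoint Hamilton cycles. For even $n$ this is best possible.
\end{corollary}

Our second main result concerns each individual digraph. K\"uhn, Lapinskas and Osthus~\cite{KLO} conjectured that in a graph of minimum degree at least $n/2$, the number of edge-disjoint Hamilton cycles is limited only by the largest even degree of a regular spanning subgraph. Ferber, Krivelevich and Sudakov~\cite{FKS} proved this asymptotically for minimum degree at least $(1/2+\eps)n$. We prove the asymptotic statement for digraphs, with no error term in the degree condition.

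\begin{theorem}\label{thm2}
For every $\eps>0$ there exists $n_0=n_0(\eps)$ such that every digraph $D$ on $n\ge n_0$ vertices with $\dmin(D)\ge n/2$ satisfies $h(D)\ge(1-\eps)\reg(D)$.
\end{theorem}

The closest earlier results for digraphs rest on robust expansion. K\"uhn and Osthus~\cite{KO} proved that regular robust outexpanders of linear degree decompose into Hamilton cycles. This covers regular digraphs of degree at least $(1/2+\eps)n$. Approximate packings in dense oriented graphs were obtained in \cite{FKS,FLS}. A digraph with $\dmin(D)\ge n/2$ need not be a robust outexpander, and the digraphs that are not account for most of our work.

\medskip
\noindent\textbf{Proof strategy and organization.}
Section~\ref{sec2} contains the extremal example and our tools on expansion. If $D$ does not expand, then its bipartite representation contains two almost complete parts. A Hamilton cycle must correct the imbalance between these parts and must also connect them. In Section~\ref{sec3} we show that small path systems which perform these two tasks extend to arc-disjoint Hamilton cycles. Section~\ref{sec4} constructs almost $\reg(D)$ such systems and proves Theorem~\ref{thm2}. After that, Theorem~\ref{thm1} needs a proof only when $\reg(D)$ is close to $\varphi(n,\delta)$, and this is given in Section~\ref{sec5}. We end with some remarks in Section~\ref{sec6}.

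Several ingredients have precedents. Closing almost spanning structures with a random reservoir goes back to Frieze and Krivelevich~\cite{FK}, and our version is close to that in \cite{FLS}. Balanced path systems are central in \cite{CKLOT}, and were used for single Hamilton cycles in regular digraphs by Lo, Patel and Y{\i}ld{\i}z~\cite{LPY}. When $\delta-n/2$ is linear in $n$, we follow the approach of \cite{KLO} and find an expanding factor.

\section{Preliminaries}\label{sec2}

Let $D$ have vertex set $V$, with $|V|=n$. For $S,T\subseteq V$, not necessarily disjoint, $e_D(S,T)$ counts the arcs with tail in $S$ and head in $T$. We abbreviate $e_D(\{v\},T)$ to $d(v,T)$, and define $d(S,v)$ similarly. The bipartite graph $D[S,T]$ has disjoint copies of $S$ and $T$ as its sides, and one edge for each arc from $S$ to $T$. A \textbf{matching} is a set of arcs with distinct tails and distinct heads. We write $a\ll b$ when $a$ is chosen sufficiently small in terms of $b$ and of all constants chosen before it.

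Every $r$-factor $H$ satisfies
\begin{equation}\label{eq:reg}
e_H(S,T)-e_H(V\sm S,V\sm T)=r(|S|+|T|-n).
\end{equation}
By the max-flow min-cut theorem, $D$ has an $r$-factor if and only if
\begin{equation}\label{eq:ore}
e_D(S,T)\ge r(|S|+|T|-n)\qquad\text{for all }S,T\subseteq V.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop}]
Put $t=\varphi(n,\delta)$ and
\begin{equation}\label{eq:f}
f(s,u)=u(\delta-n+s)-t(s+u-n).
\end{equation}
To verify \eqref{eq:ore} for $r=t$, we may assume by symmetry that $s=|S|\ge u=|T|$, and that $s+u>n$. Every vertex of $T$ has at least $\delta-n+s$ in-neighbours in $S$, so it suffices to show $f(s,u)\ge0$. The function $f$ is linear in $s$, and $f(n,u)=u(\delta-t)\ge0$. If $u\le n/2$, then $f(n-u,u)=u(\delta-u)\ge0$. If $u>n/2$, then $f(u,u)\ge0$ by the definition of $t$. Thus $\reg(D)\ge t$.

For sharpness, let $u$ attain the minimum defining $t$. Put a $(\delta-n+u)$-regular digraph on a set $U$ of $u$ vertices, and add all arcs with at least one end outside $U$. The minimum semi-degree is $\delta$, and \eqref{eq:ore} with $S=T=U$ gives $\reg(D)\le t$.

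Finally, put $\kappa=\sqrt{n(2\delta-n)}$, $t^*=(\delta+\kappa)/2$ and $u^*=(n+\kappa)/2$. Then
\begin{equation}\label{eq:square}
u(\delta-n+u)=t^*(2u-n)+(u-u^*)^2.
\end{equation}
Hence $t\ge\lfloor t^*\rfloor$. Taking the least integer $u>n/2$ with $u\ge u^*$ gives $t\le t^*+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For even $n$ and $\delta=n/2$, the fraction in the definition of $\varphi$ is $u/2$, so $\varphi(n,n/2)=\lfloor(n+2)/4\rfloor$. For odd $n$ and $\delta=(n+1)/2$, it is at least $(u+1)/2\ge(n+3)/4$. Now apply Theorem~\ref{thm1} and Proposition~\ref{prop}.
\end{proof}

In particular, Proposition~\ref{prop} gives $\reg(D)\ge n/5$ whenever $\dmin(D)\ge n/2$ and $n$ is large.

Let $G$ be a bipartite graph with sides $X,Y$. For a subset $S$ of one side, let $\|S\|$ be the proportion of that side which it occupies. We call $G$ a \textbf{$c$-expander} if $e_G(S,T)\ge c|S||T|$ for all $S\subseteq X$ and $T\subseteq Y$ with $\|S\|+\|T\|\ge1-c$. In a $c$-expander, $\|N(v)\|\ge c$ for every vertex $v$.

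\begin{lemma}\label{criterion}
Suppose that $\|N(v)\|\ge3a$ for every vertex $v$, and that $e_G(S,T)\ge\mu|S||T|$ whenever $\|S\|,\|T\|\ge a$ and $\|S\|+\|T\|\ge1-a$. Then $G$ is a $\min\{a,\mu\}$-expander.
\end{lemma}

\begin{proof}
If $\|S\|<a$ and $\|S\|+\|T\|\ge1-a$, then $\|T\|>1-2a$. So each vertex of $S$ has at least $a|T|$ neighbours in $T$. The case $\|T\|<a$ is symmetric.
\end{proof}

The next lemma shows that expansion survives sampling. The point is that all sparse pairs are described by polynomially many sets, as in the sampling arguments of \cite{GGR}. Nonempty sets $X'\subseteq X$ and $Y'\subseteq Y$ are \textbf{$\zeta$-representative} for $S\subseteq X$ if $|S\cap X'|/|X'|$ is within $\zeta$ of $\|S\|$. For subsets of $Y$ the definition uses $Y'$ in the same way.

\begin{lemma}\label{sampling}
For every $c\in(0,1)$ there are $\zeta,c'>0$ and an integer $b$ with the following property. Every $c$-expander $G$ with sides of size at most $n$ has a family $\mathcal F$ of at most $4n^b$ subsets of its sides, such that $G[X',Y']$ is a $c'$-expander whenever $X',Y'$ are $\zeta$-representative for all members of $\mathcal F$.
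\end{lemma}

\begin{proof}
Put $a=c/4$, $\zeta=a/4$, $b=\lceil12/(ca\zeta)\rceil$ and $\mu=\zeta/(3b)$. For a sequence $F$ of $b$ vertices of $X$, define
\[
T_F=Y\sm N(F),\qquad S_F=\{x\in X:|N(x)\cap T_F|\le ca|Y|/4\}.
\]
Let $\mathcal F$ consist of these sets and the neighbourhoods of all vertices. We apply Lemma~\ref{criterion} to $G[X',Y']$. Its degree condition holds because $c-\zeta\ge3a$.

Suppose that $S\subseteq X'$ and $T\subseteq Y'$ occupy proportions at least $a$ of $X'$ and $Y'$, that these proportions sum to at least $1-a$, and that $e_G(S,T)<\mu|S||T|$. Choose the entries of $F$ independently and uniformly from $S$. With $p_y=|N(y)\cap S|/|S|$, we have
\[
\mathbb E\,|T\sm T_F|\le b\mu|T|,\qquad
\mathbb E\,e_G(S,T_F)=|S|\sum_{y\in Y}p_y(1-p_y)^b\le |S||Y|/b.
\]
By Markov's inequality, for some $F$ both quantities are at most three times these bounds. Then $|T\sm T_F|\le\zeta|T|$ and $|S\sm S_F|\le\zeta|S|$. As $X',Y'$ are representative, $\|S_F\|,\|T_F\|\ge a-2\zeta=a/2$ and $\|S_F\|+\|T_F\|\ge1-a-4\zeta\ge1-c$. Expansion gives $e_G(S_F,T_F)\ge ca|S_F||Y|/2$, contrary to the definition of $S_F$.
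\end{proof}

An $m$-vertex digraph is a \textbf{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau m<|S|<(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ in-neighbours in $S$.

\begin{theorem}[K\"uhn, Osthus and Treglown~\cite{KOT}; K\"uhn and Osthus~\cite{KO}]\label{known}
For every $\alpha>0$ there is $\tau>0$ such that the following holds for every $0<\nu\le\tau$ and all sufficiently large $m$. Every $m$-vertex robust $(\nu,\tau)$-outexpander $J$ with $\dmin(J)\ge\alpha m$ has a Hamilton cycle. If $J$ is also regular, then its arcs can be partitioned into Hamilton cycles.
\end{theorem}

\begin{lemma}\label{ham}
Let $c\in(0,1)$ and let $m$ be sufficiently large. Let $J$ be an $m$-vertex digraph, possibly with loops, such that $J[V(J),V(J)]$ is a $c$-expander. Then $J$ has a Hamilton cycle. If $J$ is loopless and regular, then its arcs can be partitioned into Hamilton cycles.
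\end{lemma}

\begin{proof}
After deleting the loops, $\dmin(J)\ge cm/2$. Take $\tau$ from Theorem~\ref{known} with $\alpha=c/2$, and put $\nu=c\tau/2$. Let $\tau m<|S|<(1-\tau)m$, and let $T$ consist of the vertices with fewer than $\nu m$ in-neighbours in $S$. If $|S|+|T|>(1-\nu)m$, then $T$ is nonempty, and expansion gives a vertex of $T$ with at least $c|S|-1\ge\nu m$ in-neighbours in $S$. This is impossible, so $J$ is a robust $(\nu,\tau)$-outexpander.
\end{proof}

\section{Extending path systems to Hamilton cycles}\label{sec3}

A \textbf{two-part layout} of $D$ consists of a set $W\subseteq V$ and two partitions $(X_1,X_2)$ and $(Y_1,Y_2)$ of $Z=V\sm W$. An arc is \textbf{ordinary} if it goes from $X_i$ to $Y_i$ for some $i$. A \textbf{frame} is a collection of vertex-disjoint paths, single vertices allowed, with the following properties.
\begin{itemize}
\item[(F1)] It has no ordinary arc, and every vertex of $W$ is an internal vertex of one of its paths.
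\item[(F2)] The number of its arcs with tail in $X_1$, minus the number with head in $Y_1$, is $|X_1|-|Y_1|$.
\item[(F3)] One of its paths starts in $Y_i$ and ends in $X_j$ with $i\ne j$. We call such a path a \textbf{link}.
\end{itemize}
The \textbf{one-part layout} has $W=\varnothing$ and $X_1=Y_1=Z=V$. In this layout all arcs are ordinary, and the only frame is the empty one.

\begin{lemma}\label{extend}
For all $\eps,c\in(0,1)$ there is $\rho_0>0$ such that the following holds for all sufficiently large $n$. Let $D$ be an $n$-vertex digraph with a layout in which $|X_i|,|Y_i|\ge n/3$ and $D[X_i,Y_i]$ is a $c$-expander for each $i$. Let $r\ge n/5$, and let $H$ be a set of ordinary arcs in which all indegrees and outdegrees of vertices of $Z$ lie in $[r-\rho_0n,r]$. If $t\le(1-\eps)r$ and $P_1,\dots,P_t$ are arc-disjoint frames with at most $\rho_0n$ vertices each, then $h(D)\ge t$.
\end{lemma}

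\begin{proof}
Choose $\rho_0,1/K\ll p\ll\beta\ll\eps,c$, with $K$ an integer.

\medskip
\noindent\textbf{A reservoir and large matchings.}
Put each ordinary arc into a set $R_0$ independently with probability $\beta$. Also label the vertices independently and uniformly with elements of $\mathbb Z_K$. For $g\in\mathbb Z_K\sm\{0\}$, let $H_g$ consist of the arcs of $H\sm R_0$ along which the label increases by $g$. (This way of excluding short cycles is taken from the treatment of linear arboricity in \cite{AS}.) Put $\ell=\lceil(1-\beta)r/K+n^{2/3}\rceil$. By Hoeffding's inequality and the union bound, we can fix an outcome with the following properties.
\begin{itemize}
\item Every vertex of $R_0[X_i,Y_i]$ is adjacent to a proportion at least $\beta c/2$ of the other side.
\item $e_{R_0}(S,T)\ge\beta e_D(S,T)-n^{7/4}$ for all $S\subseteq X_i$ and $T\subseteq Y_i$.
\item In each $H_g$, all indegrees and outdegrees of vertices of $Z$ lie in $[\ell-2\rho_0n/K,\ell]$.
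\end{itemize}
By K\"onig's theorem and exchanges along alternating paths, each $H_g$ splits into $\ell$ matchings whose sizes differ by at most one. This gives $(K-1)\ell\ge t$ matchings, and we keep $M_1,\dots,M_t$. Each has at least $|Z|-21\rho_0n$ arcs, and each of its cycles has length at least the order of $g$ in $\mathbb Z_K$. We take $K$ prime, so that this length is at least $K$. Every vertex of $Z$ fails to be a tail in at most $2\rho_0n$ of the matchings, and the same holds for heads.

\medskip
\noindent\textbf{Maintaining the reservoir.}
For $j=1,\dots,t$ we find a Hamilton cycle $C_j\subseteq P_j\cup M_j\cup R_{j-1}$ with at most $2pn$ arcs in $R_{j-1}$, and then put
\[
R_j=(R_{j-1}\cup M_j)\sm A(C_j).
\]The cycles obtained in this way are arc-disjoint. An outdegree or indegree of the reservoir can drop in round $j$ only if $M_j$ misses that vertex as a tail or head, respectively, and then it drops by at most one. So each degree drops by at most $2\rho_0n$ altogether. Also $|R_0\sm R_j|\le2pn^2$. By Lemma~\ref{criterion}, each $R_{j-1}[X_i,Y_i]$ is therefore a $(\beta c/12)$-expander. Let $\zeta,c'$ and the families $\mathcal F$ be given by Lemma~\ref{sampling} for these graphs. Note that $\zeta$ and $c'$ depend only on $\beta c$.

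\medskip
\noindent\textbf{Constructing $C_j$.}
Delete from $M_j$ all arcs meeting $V(P_j)$, and one arc from each remaining cycle. At least $|Z|-\omega n$ arcs remain, where $\omega=23\rho_0+1/K$. Now delete each of them independently with probability $p$, and add $P_j$. The result is a collection $Q$ of disjoint paths covering $V$, which includes every path of $P_j$. Let $X_i'\subseteq X_i$ consist of the last vertices of these paths that lie in $X_i$, and let $Y_i'\subseteq Y_i$ consist of the first vertices that lie in $Y_i$. By (F1), all ends of paths lie in $Z$. By (F2), $|X_i'|=|Y_i'|$ for each $i$.

For any fixed $S\subseteq X_i$, the size of $S\cap X_i'$ is within $2\omega n$ of $p|S|$, except with exponentially small probability. The same holds on the other side. Since $\omega\ll p$, we can choose $Q$ so that it has at most $2pn$ paths and each pair $X_i',Y_i'$ is $\zeta$-representative for the corresponding family $\mathcal F$. Thus $R_{j-1}[X_i',Y_i']$ is a $c'$-expander of linear size. Contracting paths and applying Lemma~\ref{ham} gives the following.
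\begin{quote}
$(*)$ Any disjoint paths whose set of first vertices is $Y_i'$ and whose set of last vertices is $X_i'$ can be joined into one cycle by a perfect matching of $R_{j-1}[X_i',Y_i']$.
\end{quote}
For the one-part layout this gives $C_j$. Otherwise, take any perfect matching $N_2$ of $R_{j-1}[X_2',Y_2']$. One exists by Lemma~\ref{ham}, applied with any identification of the two sides. Apply $(*)$ to the path components of $Q\cup N_2$ to obtain a matching $N_1$. All of $N_1$ lies on one cycle of $Q\cup N_1\cup N_2$. This cycle contains the link of $P_j$, and hence an arc of $N_2$. Every other cycle also contains an arc of $N_2$, since $Q$ has no cycle. Therefore $Q\cup N_1$ is a collection of paths from $Y_2'$ to $X_2'$ covering $V$. A second application of $(*)$ gives $C_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

We may assume $\eps<1/2$, and it suffices to find $(1-2\eps)r$ cycles, where $r=\reg(D)\ge n/5$. Fix an $r$-factor $H$, put $t=\lfloor(1-\eps)r\rfloor$, and choose $1/n\ll\gamma\ll\eta\ll\rho\ll\eps$. If $D[V,V]$ is a $\gamma$-expander, apply Lemma~\ref{extend} to the one-part layout with $c=\gamma$. We may thus assume that there are sets $S,T$ with $|S|+|T|\ge(1-\gamma)n$ and $e_D(S,T)<\gamma|S||T|$.

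\subsection{The layout}

Some vertex of $S$ has fewer than $\gamma n$ out-neighbours in $T$, so $|T|<n/2+\gamma n$. The same bound holds for $|S|$, so both sizes are within $2\gamma n$ of $n/2$. Put $(X_1^0,X_2^0)=(S,V\sm S)$ and $(Y_1^0,Y_2^0)=(V\sm T,T)$. Summing outdegrees over $S$ and indegrees over $T$ shows that each $D[X_i^0,Y_i^0]$ lacks at most $3\gamma n^2$ edges. By \eqref{eq:reg}, at most $3\gamma n^2$ arcs of $H$ lie in neither of these graphs. At most $\sqrt\gamma\,n$ vertices are incident with $\rho n$ or more of those arcs.

Let $W_0$ consist of the vertices which, in $H$, have at least $\rho n$ out-neighbours in each $Y_i^0$ or at least $\rho n$ in-neighbours in each $X_i^0$. Every $v\notin W_0$ has more than $r-\rho n$ out-neighbours in $H$ in exactly one set $Y_i^0$, and we put $v$ into $X_i^1$ for this $i$. Define $Y_1^1,Y_2^1$ in the same way, using in-neighbours. We distinguish two situations.
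\begin{itemize}
\item[(A)] $X_1^1\ne Y_1^1$. We fix a vertex $z_0\in(X_1^1\cap Y_2^1)\cup(X_2^1\cap Y_1^1)$ and put $E_{12}=E_{21}=\varnothing$.
\item[(B)] $X_i^1=Y_i^1$ for $i=1,2$. For $i\ne j$, let $E_{ij}$ consist of $3n$ arcs of $D$ from $X_i^1$ to $Y_j^1$, or of all such arcs if there are fewer.
\end{itemize}
Let $W_1$ be the set of vertices incident with at least $\rho n$ arcs of $E_{12}\cup E_{21}$, so $|W_1|\le12/\rho$. Our layout is $W=W_0\cup W_1$, $X_i=X_i^1\sm W$ and $Y_i=Y_i^1\sm W$.

The set $W$ has at most $2\sqrt\gamma\,n$ vertices, and $X_i,Y_i$ differ from $X_i^0,Y_i^0$ in at most this many. In $H$, each vertex of $X_i^1$ has at least $r-2\rho n$ out-neighbours in $Y_i$, and each vertex of $Y_i^1$ has at least $r-2\rho n$ in-neighbours in $X_i$. Consequently $r\le n/2+3\rho n$, and Lemma~\ref{criterion} shows that each $D[X_i,Y_i]$ is a $(1/20)$-expander. By Lemma~\ref{extend}, applied to the ordinary arcs of $H$, it remains to find between $(1-2\eps)r$ and $t$ arc-disjoint frames with at most $\gamma^{1/3}n$ vertices each.

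For $i\ne j$, let $G_{ij}$ be the set of arcs of $H\cup E_{ij}$ from $X_i$ to $Y_j$. Then $|G_{12}|+|G_{21}|\le6\sqrt\gamma\,n^2$, and every vertex is incident with at most $\Delta=5\rho n$ of these arcs. Put $\sigma=|X_1|-|Y_1|$, so that $\sigma=0$ in situation~(B).

\subsection{Plans}

Each path of our frames will be an arc of some $G_{ij}$, a path $xwy$ with $w\in W$ and $x,y\in Z$, or the single vertex $z_0$. We first decide how often each kind is used. Let $\psi(m)=\lfloor(1-\eps/2)m\rfloor$ if $m\ge\eta n$, and $\psi(m)=0$ otherwise. A \textbf{plan} consists of nonnegative integers $g_{12},g_{21}$ and $n_w(ij)$, for $w\in W$ and $i,j\in\{1,2\}$, such that
\begin{gather*}
g_{ij}\le(1-\eps/2)|G_{ij}|,\qquad \sum_{i,j}n_w(ij)=t,\\
n_w(i1)+n_w(i2)\le\psi\bigl(d(X_i,w)\bigr),\qquad n_w(1j)+n_w(2j)\le\psi\bigl(d(w,Y_j)\bigr),
\end{gather*}
and such that the totals $L_{ij}=g_{ij}+\sum_wn_w(ij)$ satisfy $L_{12}-L_{21}=t\sigma$. Here $n_w(ij)$ is the intended number of frames in which $w$ is entered from $X_i$ and left towards $Y_j$. For any $w$, we may move one unit from each of $n_w(11),n_w(22)$ to $n_w(12),n_w(21)$, or back, provided that all entries stay nonnegative. We call this an \textbf{exchange}. It turns a plan into a plan.

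\begin{lemma}\label{plan}
There is a plan with $L_{12}+L_{21}\ge|W_0|\rho n/4$.
\end{lemma}

\begin{proof}
Put $a_i(w)=e_H(X_i,\{w\})$ and $b_j(w)=e_H(\{w\},Y_j)$. Counting the arcs of $H$ with tail in $X_1$ and those with head in $Y_1$ gives
\begin{equation}\label{eq:balance}
r\sigma=e_H(X_1,Y_2)-e_H(X_2,Y_1)+\sum_{w\in W}\bigl(a_1(w)-b_1(w)\bigr).
\end{equation}
Suppose that $W_0=\varnothing$. In situation~(A) we have $W=\varnothing$, and we take $g_{12}=\max\{t\sigma,0\}$ and $g_{21}=\max\{-t\sigma,0\}$. In situation~(B) we take $g_{12}=g_{21}=0$, and $n_w(ii)=t$ for $w\in W\cap X_i^1$.

Now let $W_0\ne\varnothing$, so $|W|\le13|W_0|/\rho$. Put $g_{ij}=\lfloor t\,e_H(X_i,Y_j)/r\rfloor$. Define $A(w)=0$ if $a_1(w)<\eta n$, define $A(w)=t$ if $a_2(w)<\eta n$, and otherwise put $A(w)=\lfloor t\,a_1(w)/r\rfloor$. Since $r-|W|\le a_1(w)+a_2(w)\le r$ and $\gamma\ll\eta$, we have
\begin{equation}\label{eq:caps}
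A(w)\le\psi\bigl(a_1(w)\bigr),\qquad t-A(w)\le\psi\bigl(a_2(w)\bigr),
\end{equation}
and $A(w)$ is within $2\eta n$ of $t\,a_1(w)/r$. Define $B(w)$ from $b_1(w),b_2(w)$ in the same way. By \eqref{eq:balance}, the integer $g_{12}-g_{21}+\sum_w(A(w)-B(w))$ differs from $t\sigma$ by at most $4\eta n|W|+2\le60\eta n|W_0|/\rho$.

Every $w\in W_0$ has $a_1(w),a_2(w)\ge0.9\rho n$ or $b_1(w),b_2(w)\ge0.9\rho n$. In the first case we may change $A(w)$ by up to $\eps\rho n/10$ in either direction, keeping \eqref{eq:caps} and keeping $A(w),t-A(w)\ge\rho n/4$. In the second case the same holds for $B(w)$. As $\eta\ll\rho$, such changes can remove the difference from $t\sigma$ exactly.

Choose the numbers $n_w(ij)$ with row sums $A(w),t-A(w)$ and column sums $B(w),t-B(w)$. Then $n_w(12)-n_w(21)=A(w)-B(w)$, so we have a plan. By exchanges we may assume $n_w(11)n_w(22)=0$ for all $w$. This forces $n_w(12)+n_w(21)\ge\rho n/4$ for $w\in W_0$.
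\end{proof}

In situation~(A), the vertex $z_0$ will serve as a link. In situation~(B), the plan has to supply the links. Here we use the fact that, under our degree condition, every cut has linearly many forward arcs even after one vertex is deleted. A count of this kind is used by Bang-Jensen and Wei~\cite{BW} to find highly connected orientations.

\begin{lemma}\label{links}
In situation~{\rm(B)} there is a plan with $L_{12}=L_{21}\ge t$.
\end{lemma}

\begin{proof}
Take a plan maximizing $L_{12}=L_{21}$, and suppose that this value is less than $t$. Lemma~\ref{plan} gives $|W_0|\le8/\rho$, so $|W|\le20/\rho$. By maximality, $n_w(11)n_w(22)=0$ for all $w$. Put $\pi(w)=\min\{\psi(d(X_1,w)),\psi(d(w,Y_2))\}$. We claim that, for every $W^*\subseteq W$ with $|W^*|\le1$,
\begin{equation}\label{eq:cut}
\bigl\lfloor(1-\eps/2)|G_{12}|\bigr\rfloor+\sum_{w\in W\sm W^*}\pi(w)\ge t.
\end{equation}
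Extend $(X_1,X_2)$ to a partition $(U_1,U_2)$ of $V\sm W^*$ by putting $w\in W\sm W^*$ into $U_1$ if $\pi(w)=\psi(d(w,Y_2))$, and into $U_2$ otherwise. If some $w\in W_1\cap X_i^1$ is put into $U_{3-i}$, then $\pi(w)\ge\psi(r-2\rho n)\ge t$ and we are done. So assume that this does not happen.

Let $m$ count the arcs from $U_1$ to $U_2$ that belong to $G_{12}$ or have exactly one end in $W$. The left side of \eqref{eq:cut} is at least $(1-\eps/2)m-|W|(\eta n+1)-1\ge(1-\eps/2)m-\rho n$. If $|E_{12}|=3n$, then at most $n+|W|^2$ arcs of $E_{12}$ are not counted, and $m\ge n$. Otherwise $m$ counts every arc from $U_1$ to $U_2$ with an end outside $W$. If $|U_1|\le|U_2|$, then $|U_1|-1+|W^*|<n/2$, so every vertex of $X_1$ has an out-neighbour in $U_2$. If $|U_2|<|U_1|$, then likewise every vertex of $Y_2$ has an in-neighbour in $U_1$. In all cases $m\ge n/2-\rho n\ge r-4\rho n$, which proves \eqref{eq:cut}.

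Since $L_{12}+L_{21}<2t$, at most one vertex $w$ has $n_w(12)+n_w(21)=t$. Let $W^*$ be the set of such vertices. By \eqref{eq:cut}, either $g_{12}$ can be increased by one, or $n_w(12)<\pi(w)$ for some $w\in W\sm W^*$. In the latter case exactly one of $n_w(11),n_w(22)$ is positive, and we move one unit from it to $n_w(12)$. The one row or column sum that increases becomes equal to the new value of $n_w(12)$, which is at most $\pi(w)$. Thus we can increase $L_{12}$ by one while respecting all upper bounds.

We still have $L_{21}<t$, $L_{12}+L_{21}<2t$ and $n_w(11)n_w(22)=0$ for all $w$. The same argument with the indices $1$ and $2$ interchanged now increases $L_{21}$ by one. This contradicts maximality.
\end{proof}

\subsection{From a plan to frames}

Take a plan from Lemma~\ref{plan} in situation~(A), and from Lemma~\ref{links} in situation~(B). Apply exchanges that decrease $L_{12}$ until either $n_w(12)n_w(21)=0$ for all $w$, or we are in situation~(B) and $L_{12}=L_{21}=t$.

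For $i\ne j$, regard $L_{ij}$ as a number of \textbf{$ij$-jobs}, of which $g_{ij}$ belong to $G_{ij}$ and $n_w(ij)$ belong to $w$. We distribute the jobs among $t$ slots. In the first case, list the $12$-jobs so that jobs with the same owner are consecutive, and deal them cyclically to the slots, starting with the first slot. Do the same with the $21$-jobs. In the second case, pair the $12$-jobs with the $21$-jobs so that no pair has both jobs owned by the same $w$, and give one pair to each slot. Such a pairing exists by Hall's theorem, because $n_w(12)+n_w(21)\le t$.

In both cases, each slot has exactly $\sigma$ more $12$-jobs than $21$-jobs. It has at most one job of each $w$ and at most $\lceil g_{ij}/t\rceil$ jobs of $G_{ij}$. In situation~(B), every slot has a job. In each slot without a job of $w$, give $w$ a job of type $11$ or $22$, using these types $n_w(11)$ and $n_w(22)$ times.

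We first realize the jobs of $G_{12}$ and $G_{21}$ by distinct arcs, which must be vertex-disjoint within each slot. We do this greedily, starting with the set that has fewer jobs. While we treat $G_{ij}$, the arcs already in the current slot block at most $4\lceil g_{ij}/t\rceil\Delta$ arcs. If $g_{ij}\ge t$, this is less than $\eps g_{ij}/2$, which is a lower bound on the number of unused arcs. If $g_{ij}<t$, only the last $4\Delta$ jobs can fail. We discard the at most $8\Delta$ slots with a failed job. In situation~(A) we also discard the at most $\Delta$ slots with an arc at $z_0$, and add the single vertex $z_0$ to every other slot.

Next, realize each $ij$-job of each $w\in W$ by a path $xwy$ with $x\in X_i$ and $y\in Y_j$, using two new arcs and two vertices that are new to the slot. A slot never has more than $\gamma^{1/3}n$ vertices. By the definition of $\psi$, at least $\eps\eta n/2>\gamma^{1/3}n$ arcs of the required kind are always unused. So the greedy choice succeeds.

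Each remaining slot now satisfies (F1). A job of type $12$, $21$, $11$ or $22$ contributes $1$, $-1$, $0$ or $0$ to the difference in (F2), so (F2) holds. A link is given by $z_0$ in situation~(A), and by any $12$-job or $21$-job in situation~(B). We have found at least $t-9\Delta\ge(1-2\eps)r$ arc-disjoint frames, as required.\qed

\section{Proof of Theorem~\ref{thm1}}\label{sec5}

Put $t=\varphi(n,\delta)$, and let $f,\kappa,t^*,u^*$ be as in the proof of Proposition~\ref{prop}. If $\delta\ge0.6n$, then $t\ge0.51n$ and every $t$-factor $H$ gives a $(1/200)$-expander $H[V,V]$. Indeed, if $|S|+|T|\ge0.995n$, then every vertex of the smaller set has at least $n/200$ neighbours in the larger one. Lemma~\ref{ham} then applies. From now on let $\delta<0.6n$, so that $\delta-t\ge n/20$. Choose
\[
1/n\ll\xi\ll c\ll\theta\ll\lambda\ll\eta\ll\rho\ll1,
\]
and put $r'=t+\lceil\xi n\rceil$. If $\reg(D)\ge r'$, then Theorem~\ref{thm2} with $\eps=\xi$ gives $h(D)\ge t$. We may therefore assume $\reg(D)<r'$.

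\subsection{An almost tight pair}

Choose $S,T\subseteq V$ minimizing $e_D(S,T)-r'k$, where $k=|S|+|T|-n$. By \eqref{eq:ore} the minimum is negative, so $k>0$. Reversing all arcs if necessary, assume $s=|S|\ge u=|T|$. Minimality gives
\begin{equation}\label{eq:min}
\begin{aligned}
d(v,T)&\le r'\quad(v\in S),&\qquad d(v,T)&\ge r'\quad(v\notin S),\\
d(S,v)&\le r'\quad(v\in T),& d(S,v)&\ge r'\quad(v\notin T).
\end{aligned}
\end{equation}
We have $S\ne V$, since otherwise $e_D(S,T)\ge\delta u\ge r'k$. Hence $u\ge r'$. Put
\[
\Sigma=e_D(S,T)-tk,\qquad\text{so that}\qquad f(s,u)\le\Sigma<(r'-t)k\le2\xi nk.
\]
If $u\le n/2$, then $f(s,u)=u(\delta-u)+(u-t)k\ge(r'-t)k$, a contradiction. So $u>n/2$, and $k\ge2$. Now
\[
f(s,u)=f(u,u)+(u-t)(s-u),\qquad f(u,u)\ge\max\{0,(u-u^*)^2-n\},
\]
by \eqref{eq:square}. It follows that $|u-u^*|\le2\sqrt\xi\,n$. Since $u^*-t^*=(n-\delta)/2\ge n/5$, we get $u-t\ge n/6$ and $s-u\le6\Sigma/n\le12\xi n$. In particular, $|k-\kappa|\le5\sqrt\xi\,n$.

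Every $v\in T$ has $d(S,v)\ge\delta-n+s$, and we call the difference its \textbf{excess in $T$}. Similarly, the \textbf{excess in $S$} of $v\in S$ is $d(v,T)-(\delta-n+u)\ge0$. The total excess in $T$ is $\Sigma-f(s,u)$. The total excess in $S$ is larger by $(s-u)(n-\delta)\le3f(s,u)$. Thus
\begin{equation}\label{eq:excess}
\text{the total excess is at most $\Sigma$ in $T$, and at most $3\Sigma$ in $S$.}
\end{equation}

\subsection{The case $\kappa>\lambda n$}

Let $H$ be a $t$-factor. By Lemma~\ref{ham}, it suffices to show that $H[V,V]$ is a $c$-expander. Suppose instead that $|S'|+|T'|\ge(1-c)n$ and $e_H(S',T')<c|S'||T'|$. Put $(X_1,X_2)=(S',V\sm S')$ and $(Y_1,Y_2)=(V\sm T',T')$. Some vertex of $S'$ has fewer than $cn$ out-neighbours in $T'$ in $H$, and symmetrically. So all four sets have size at least $t-2cn\ge n/6$.

Call an arc of $H$ \textbf{bad} if it goes from $X_i$ to $Y_{3-i}$ for some $i$, or from $V\sm S$ to $V\sm T$. By \eqref{eq:reg}, there are at most $3cn^2+\Sigma\le4cn^2$ bad arcs. A vertex is a \textbf{good tail} if at most $\theta n$ bad arcs leave it, and a \textbf{good head} if at most $\theta n$ bad arcs enter it. All but $\theta n$ vertices are good tails, and all but $\theta n$ are good heads.

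A good tail in $X_i\sm S$ has at least $t-\theta n$ out-neighbours in $T\cap Y_i$. Since $2t^*-u^*\ge\kappa/2$, we have $2(t-\theta n)>s\ge u$. So there is one index $i$ such that all good tails outside $S$ lie in $X_i$. A good head $v\in T\sm Y_i$ then has, in $H$, at most $2\theta n$ in-neighbours outside $S$. As $t^*-(\delta-n+u^*)=(n-\delta)/2$, its excess in $T$ is at least $n/6$. By \eqref{eq:excess}, at most $\theta n$ vertices have such an excess, so $|T\sm Y_i|\le2\theta n$. In the same way, there is an index $j$ such that all good heads outside $T$ lie in $Y_j$, and $|S\sm X_j|\le2\theta n$.

If $i=j$, then $|Y_{3-i}|\le3\theta n$, which is false. If $i\ne j$, then $e_H(S,T)\le(4\theta+3c)n^2<tk$, contrary to \eqref{eq:reg}. This completes the case.

\subsection{The case $\kappa\le\lambda n$}

Now $k\le2\lambda n$, the sizes $s,u$ are within $2\lambda n$ of $n/2$, and $t$ is within $2\lambda n$ of $n/4$. We construct exactly $t$ frames.

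\medskip
\noindent\textbf{The layout.}
Put into $W$ each $v\in S$ with $d(v,T)\ge\rho n$, each $v\in T$ with $d(S,v)\ge\rho n$, each $v\notin S$ with $d(v,T)\le u-\rho n$, and each $v\notin T$ with $d(S,v)\le s-\rho n$. Vertices of the first two kinds have excess at least $\rho n/2$. The number of edges missing from $D[V\sm S,T]$ is at most the total excess in $T$, and the number missing from $D[S,V\sm T]$ is at most the total excess in $S$. So \eqref{eq:excess} gives
\begin{equation}\label{eq:W}
|W|\le\frac{12\Sigma}{\rho n}\le\frac k{100}.
\end{equation}
Put $X_1=S\sm W$, $X_2=Z\sm S$, $Y_1=Z\sm T$ and $Y_2=T\sm W$, where $Z=V\sm W$. Every vertex of $Z$ has between $n/2-2\rho n$ and $n/2+2\lambda n$ ordinary out-arcs, and the same holds for in-arcs. Each $D[X_i,Y_i]$ is therefore a $(1/20)$-expander. We can apply Lemma~\ref{extend} with $\eps=1/4$, with $r=\lfloor n/2+2\lambda n\rfloor$, and with $H$ the set of all ordinary arcs. It suffices to find $t$ arc-disjoint frames with at most $4k$ vertices each.

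\medskip
\noindent\textbf{Counting arcs.}
For $w\in W$, let $A(w)$ and $B(w)$ be the integers in $[0,t]$ nearest to $d(X_1,w)-\lceil\eta n\rceil$ and $d(w,Y_2)-\lceil\eta n\rceil$, respectively. Decide arbitrarily on $A(w)$ frames in which $w$ will be entered from $X_1$, and on $B(w)$ frames in which it will be left towards $Y_2$. In the other frames it will be entered from $X_2$ and left towards $Y_1$, respectively. Since $\delta-t\ge n/5$, each of these four kinds of arcs at $w$ is either not needed at all, or is available in $D$ with at least $\eta n$ arcs to spare.

By \eqref{eq:min}, $A(w)\ge d(S,w)-3\eta n$ if $w\in T$, and $A(w)\ge t-3\eta n$ otherwise. The corresponding bounds hold for $B(w)$. Put $k^*=k+|W\sm S|+|W\sm T|$, and let $G$ be the set of arcs from $X_1$ to $Y_2$. Then
\[
|G|+\sum_{w\in W}\bigl(A(w)+B(w)\bigr)\ge tk^*+\Sigma-6\eta n|W|\ge tk^*,
\]
by \eqref{eq:W}. Let $m_j\le2|W|$ be the number of arcs from $X_1$ to $W$ or from $W$ to $Y_2$ planned for the $j$th frame, and put $k_j=k^*-m_j$. Then $\sum_jk_j\le|G|$ and $0.98k\le k_j\le1.02k$. Every vertex is incident with at most $\Delta=2\rho n$ arcs of $G$.

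\medskip
\noindent\textbf{Distributing the arcs of $G$.}
Let $L=(X_1\cap Y_2)\cup(X_2\cap Y_1)$. Choose distinct arcs $e_1,\dots,e_t\in G$. If $|L|\le3k$, choose them with no end in $L$. This is possible because $|G|\ge0.98tk\ge t+3k\Delta$.

Take pairwise disjoint sets $N_1,\dots,N_t\subseteq G$ of maximum total size such that $e_j\in N_j$, $|N_j|\le k_j$, and the arcs of each $N_j$ are vertex-disjoint. Suppose that $|N_j|<k_j$ for some $j$. Then some $e\in G$ is unused. The sets $N_i$ that contain an end of $e$ have at most $4\Delta k$ arcs in total, and at most $4\Delta k$ arcs of $G$ meet $V(N_j)$. Since $|G|-t\ge0.4tk>8\Delta k$, some $e'\in G\sm\{e_1,\dots,e_t\}$ is of neither kind. Move $e'$ to $N_j$, and if it came from a set $N_i$, replace it there by $e$. This increases the total size, a contradiction. Hence $|N_j|=k_j$ for all $j$.

\medskip
\noindent\textbf{Completing the frames.}
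If $|L|\le3k$, then $e_j$ goes from $X_1\cap Y_1$ to $X_2\cap Y_2$ and is a link. Otherwise $N_j$ misses a vertex of $L$, and we add this vertex as a link. Finally, greedily add a path $xwy$ of the planned kind for each $w\in W$, using new arcs and vertices $x,y\in Z$ that are new to the frame. This succeeds because each frame has at most $4k<\eta n$ vertices. Properties (F1) and (F3) hold, and the difference in (F2) is
\[
k_j+m_j-|W|=k^*-|W|=|X_1|-|Y_1|.
\]
We have constructed $t$ arc-disjoint frames, so $h(D)\ge t$.\qed

\section{Remarks}\label{sec6}

\noindent\textbf{Small digraphs.}
Our arguments need $n$ to be very large. They prove Conjecture~\ref{conj} as stated, but they do not identify the finitely many exceptions.

\medskip
\noindent\textbf{Exact packings in individual digraphs.}
Theorem~\ref{thm2} shows that $h(D)=\reg(D)-o(n)$ whenever $\dmin(D)\ge n/2$. We do not know whether $h(D)=\reg(D)$ for all sufficiently large digraphs of this kind. This would be the directed form of the conjecture in \cite{KLO}. It would imply that every large regular digraph of degree at least $n/2$ decomposes into Hamilton cycles, and Theorem~\ref{thm2} gives an approximate decomposition of these digraphs.

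\end{document}
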